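\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\LL}{\mathscr L}
\newcommand{\HH}{\mathscr H}
\newcommand{\CC}{\mathscr C}
\newcommand{\sft}{\mathsf t}
\newcommand{\sfz}{\mathsf z}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Minimal solutions along streamlines and the Obukhov--Corrsin threshold for steady planar flows}
\author{Claude}
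\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A passive scalar of class $C^\beta$, advected by a time-dependent field of class $C^\alpha$, can dissipate anomalously whenever $\alpha+2\beta<1$. Johansson and Sorella left open whether this range can be reached with an autonomous field in the plane. It is proved that no part of it can: for bounded autonomous planar fields, a uniform H\"older bound of any positive order on the scalar excludes anomalous dissipation.

For scalars in $B^\beta_{p,\infty}$, the Obukhov--Corrsin line is replaced by $\alpha+2p\beta=1$. Above this line, admissible solutions of the transport equation with continuous data conserve energy. On the line, for $p\ge 1+\alpha$, they need not. The proofs compare the motion along a streamline with the minimal solution that has the same range.
\end{abstract}

{\small\tableofcontents}

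\section{Introduction}

A passive scalar in a divergence-free velocity field $u$ on the torus $\T^2$ solves
\begin{equation}\label{eq:AD}
\partial_t\theta_\kappa+u\cdot\nabla\theta_\kappa=\kappa\Delta\theta_\kappa,\qquad \theta_\kappa(0)=\theta_0 .
\end{equation}
It dissipates anomalously if
\begin{equation}\label{eq:anomaly}
\limsup_{\kappa\downarrow0}\ \kappa\int_0^T\!\!\int_{\T^2}|\nabla\theta_\kappa|^2\,dx\,dt>0 .
\end{equation}
The present paper asks how much regularity, uniform in $\kappa$, is compatible with \eqref{eq:anomaly} when $u$ does not depend on time.

\paragraph{The Obukhov--Corrsin threshold}
The theory of Obukhov \cite{Ob} and Corrsin \cite{Co} relates the regularity $\alpha$ of the velocity to the regularity $\beta$ of the scalar by $\alpha+2\beta=1$. If $u\in L^\infty_tC^\alpha_x$, the scalars are bounded in $L^2_tC^\beta_x$ and $\alpha+2\beta>1$, then a commutator estimate excludes \eqref{eq:anomaly}; see \cite{AW,DEIJ}. For time-dependent fields this is sharp. Colombo, Crippa and Sorella \cite{CCS} obtained \eqref{eq:anomaly} together with these bounds for every pair with $\alpha+2\beta<1$. Further constructions are given in \cite{EL,BSW}.

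\paragraph{Steady planar flows}
An autonomous planar field is locally of the form $\nabla^\perp H$. Alberti, Bianchini and Crippa \cite{ABC14} showed that bounded solutions of the transport equation
\begin{equation}\label{eq:T}
\partial_t\theta+\dive(\theta u)=0,\qquad\theta(0)=\theta_0,
\end{equation}
are unique exactly when $H$ has the weak Sard property. This property excludes anomalous dissipation \cite{JS,BBDM}, but its failure does not force it \cite{Pa}. For every $\alpha<1$, Johansson and Sorella \cite{JS} constructed an autonomous field in $C^\alpha(\T^2)$ and a smooth datum for which \eqref{eq:anomaly} holds. They obtained no uniform regularity of the scalar. In their introduction they state as an open problem whether anomalous dissipation throughout the range $\alpha+2\beta<1$ is possible with a two-dimensional autonomous field.

We answer this in the negative and identify the line that replaces $\alpha+2\beta=1$ for the transport equation. For an autonomous divergence-free field $u$ on $\T^2$, it is shown that
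\begin{enumerate}
\item if $u$ is bounded and the scalars are bounded in $L^1_tC^\beta_x$ for some $\beta>0$, there is no anomalous dissipation (see Corollary \ref{cor:holder});
\item if $u\in C^\alpha$, $\theta_0$ is continuous and the scalars are bounded in $L^1_tB^\beta_{p,\infty}$ with
\[
\alpha+2p\beta>1,
\]
there is no anomalous dissipation, and every admissible solution of \eqref{eq:T} in this class conserves energy (see Theorems \ref{thm:rigid} and \ref{thm:visc});
\item for $\alpha+2p\beta=1$ and $p\ge1+\alpha$, an admissible solution with smooth datum can lose energy (see Theorem \ref{thm:example}).
\end{enumerate}
Admissible means that the entropy inequalities inherited from \eqref{eq:AD} hold. On the scale of the spaces $H^\beta$, the critical exponent is thus $(1-\alpha)/4$, half of the Obukhov--Corrsin value.

\paragraph{Minimal solutions and delays}
Our starting point is an idea of Flei{\ss}ner \cite{Fl} and Flei{\ss}ner--Savar\'e \cite{FS}. Among the solutions of a non-unique evolution problem that share a range, one is minimal, and the others arise from it by $1$-Lipschitz changes of time. For gradient flows, the minimal solution is the one that spends no time in the critical set.

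We apply this to the streamlines of $u$. The Lebesgue measure induces on each streamline a delay with respect to the minimal solution, concentrated on the zeros of $u$. Energy can be lost only where a delayed point carries a value of the scalar different from the value that the minimal solution brings to it or takes away from it. The reduction of the equation to streamlines, and the role of a singular measure on them, are due to \cite{ABC13,ABC14}; see \cite{BG,GK} for the related chain rule problem.

The main new step is to show that such a difference of values costs a definite amount of Besov regularity. Heuristically, a square of side $r$ filled with delayed mass is crossed by a flux of order at least $r^2$. In a $C^\alpha$ field, a channel that carries this flux has width at least $\ell=r^{2/(1+\alpha)}$. It occupies the fraction $\ell/r=\ell^{(1-\alpha)/2}$ of the square, and this fraction must be compared with $\ell^{p\beta}$. The main difficulty is to exclude that a thinner channel hides inside a wide and fast one. This is done with the order in which minimal solutions cross transversal segments.

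\paragraph{Further results}
If $\alpha+(2-\alpha)p\beta>1$, neither admissibility nor continuity of the datum is needed. Bounded solutions in $L^1_tB^\beta_{p,\infty}$ are then renormalized and unique, whether or not the weak Sard property holds (see Theorem \ref{thm:rigid}).

The sharpness in item 3 concerns the transport equation. We do not prove that our example is a limit of solutions of \eqref{eq:AD} with uniform Besov bounds (see Remark \ref{rem:open}).

\paragraph{Plan of the paper}
Section \ref{sec:min} introduces minimal solutions and delays along streamlines and derives a criterion for the chain rule. Section \ref{sec:besov} verifies the criterion under Besov regularity. The results on \eqref{eq:T} and \eqref{eq:AD} follow in Section \ref{sec:energy}, and the example is constructed in Section \ref{sec:example}.

\section{Notation}

We write $\T^2=\R^2/\mathbb Z^2$ and $\nabla^\perp=(-\partial_2,\partial_1)$. For an arbitrary subset $E$ of $\R$ or $\R^2$, $|E|$ is its Lebesgue \emph{outer} measure. The mean of a function $w$ over a square $Q$ is $w_Q$, and $\ell(Q)$ is the side of $Q$. The letter $C$ denotes constants that may change from line to line.

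For $\alpha\in(0,1)$, $\CC^\alpha$ is the space of bounded $\alpha$-H\"older functions, and $\CC^0:=L^\infty$. For $\beta\in(0,1)$ and $p\in[1,\infty)$ we set
\[
[w]_{\beta,p}:=\sup_{e\ne0}|e|^{-\beta}\|w(\cdot+e)-w\|_{L^p(\T^2)} .
\]
This is the seminorm of $B^\beta_{p,\infty}$. It is dominated by the $C^\beta$ seminorm and, for $p=2$, by a multiple of the $H^\beta$ norm. It is weakly lower semicontinuous.

A \emph{solution} of \eqref{eq:T} is a bounded distributional solution that is weakly continuous from $[0,T]$ to $L^2(\T^2)$, with $\theta(0)=\theta_0$. It is \emph{admissible} if
\begin{equation}\label{eq:adm}
\int_0^T\!\!\int\eta(\theta)(\partial_t\phi+u\cdot\nabla\phi)\,dx\,dt+\int\eta(\theta_0)\phi(0)\,dx\ \ge\ 0
\end{equation}
for every convex $\eta\in C^1(\R)$ and every nonnegative $\phi\in C_c^\infty([0,T)\times\T^2)$. It is \emph{renormalized} if equality holds for every $\eta\in C^1(\R)$.

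\section{Minimal solutions along streamlines}\label{sec:min}

In this section and the next, $H:\R^2\to\R$ is a Lipschitz function with compact support in an open disc $D$. The critical set $S$ consists of the points where $H$ is not differentiable or has zero gradient. We set $u:=\nabla^\perp H$ off $S$ and $u:=0$ on $S$. We write $E_h:=H^{-1}(h)$, and $\Sigma_y$ is the connected component of $E_{H(y)}$ that contains $y$.

\subsection{Definition of minimal solution and delay}

We use the following description of the level sets.

\begin{theorem}[{\cite[Theorem 2.5]{ABC13}; see also \cite[Section 2]{ABC14}}]\label{thm:ABC}
For a.e.\ $h\in\R$ it holds that $\HH^1(E_h)<\infty$ and $\HH^1(E_h\cap S)=0$. Every component of $E_h$ is either a point or a simple closed curve with an injective Lipschitz parametrization whose velocity is a.e.\ $u/|u|$. These curves are countably many and cover $\HH^1$-almost all of $E_h$.
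\end{theorem}

We call these curves \emph{streamlines}. Let $N\ni0$ be a Borel null set that carries the singular part of $H_\#(\LL^2\llcorner D)$. By the disintegration theorem,
\begin{equation}\label{eq:disint}
\LL^2\llcorner\big(D\setminus H^{-1}(N)\big)=\int_\R m_h\,dh ,
\end{equation}
where $m_h$ is a finite measure on $E_h$. By the coarea formula, $u=0$ a.e.\ on $H^{-1}(N)$, and $m_h\llcorner(\R^2\setminus S)=|u|^{-1}\HH^1\llcorner E_h$ for a.e.\ $h$. In particular, $|u|^{-1}$ is integrable along the streamlines of a.e.\ level.

\begin{definition}\label{def:min}
Let $\Sigma\subset E_h$ be such a streamline and let $P:=\int_\Sigma|u|^{-1}d\HH^1$. The \textbf{minimal solution} on $\Sigma$ is the parametrization $\gamma:\R/P\mathbb Z\to\Sigma$ by the time $\int|u|^{-1}d\HH^1$, in the direction of $u$. The \textbf{delay} is the measure $\sigma$ on $\R/P\mathbb Z$ determined by
\[
m_h\llcorner\Sigma=\gamma_\#(\LL^1+\sigma).
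\]
\end{definition}

Two comments explain the terminology.
\begin{enumerate}[label=(\roman*)]
\item The map $\gamma$ is a Lipschitz homeomorphism, $\dot\gamma=u(\gamma)\neq0$ a.e., and $\gamma^{-1}(S)$ is negligible. The last property is the one that characterizes minimal gradient flows in \cite[Section 5.3]{Fl}.
\item The delay is concentrated on $\gamma^{-1}(S)$. The generalized inverse $\sfz$ of $s\mapsto s+\sigma([0,s])$ is nondecreasing and $1$-Lipschitz. The curve $\gamma\circ\sfz$ is a slower solution with the same range, and its occupation measure is $m_h\llcorner\Sigma$.
\end{enumerate}

\subsection{The stationary equation along minimal solutions}

Let $a,f$ be bounded Borel functions with compact support in $D$ such that
\begin{equation}\label{eq:stat}
\dive(au)=f\quad\text{in the sense of distributions on }\R^2 .
\end{equation}
The next lemma is a stationary version of the reduction in \cite{ABC14}. We include the proof.

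\begin{lemma}\label{lem:red}
The function $f$ vanishes a.e.\ on $H^{-1}(N)$. For a.e.\ $h$, it vanishes $m_h$-a.e.\ outside the streamlines, and on every streamline of $E_h$ the function $a\circ\gamma$ agrees a.e.\ with a function $A$ of bounded variation satisfying
\begin{equation}\label{eq:DA}
DA=(f\circ\gamma)(\LL^1+\sigma).
\end{equation}
\end{lemma}

\begin{proof}
We test \eqref{eq:stat} with $\phi\,\psi(H)$, where $\phi,\psi$ are of class $C^1$. Since $u\cdot\nabla H=0$,
\[
-\int a\,u\cdot\nabla\phi\ \psi(H)\,dx=\int f\phi\,\psi(H)\,dx .
\]
This extends to bounded Borel $\psi$. The choice $\psi=\one_N$ gives the first claim. Using \eqref{eq:disint} and a countable dense set of functions $\phi$, we get $\dive(a\,u\,m_h)=f\,m_h$ for a.e.\ $h$.

A component $\Sigma$ of the compact set $E_h$ is the intersection of a decreasing sequence of relatively open and closed subsets of $E_h$. Each of these can be separated from the rest of $E_h$ by a smooth cutoff. Hence
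\begin{equation}\label{eq:onSigma}
\dive(a\,u\,m_h\llcorner\Sigma)=f\,m_h\llcorner\Sigma .
\end{equation}
The measure $u\,m_h$ is carried by the streamlines. Summing \eqref{eq:onSigma} over them, we find that $f\,m_h$ is carried by them too.

By \eqref{eq:onSigma}, the right-hand side of \eqref{eq:DA} has total mass zero, so it is the derivative of a function $A_0$ on $\R/P\mathbb Z$. The vector measure $\gamma_\#\big((a\circ\gamma-A_0)\dot\gamma\,\LL^1\big)$ is then divergence-free and supported on $\Sigma$. Any such measure equals $\nabla^\perp w$ for some $w\in BV_{\rm loc}(\R^2)$ that is constant on each of the two components of $\R^2\setminus\Sigma$. These measures therefore form a one-dimensional space, spanned by $\gamma_\#(\dot\gamma\,\LL^1)$. Thus $a\circ\gamma-A_0$ is a.e.\ constant.
\end{proof}

A level $h\notin N$ is called \emph{good} if all the preceding statements hold for it. At a point $x=\gamma(s)$ of a streamline of a good level, we define the incoming and outgoing values
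\[
a^-(x):=A(s-),\qquad a^+(x):=A(s+).
\]

\subsection{A criterion for the chain rule}

Let $\Omega\subset D$ be open. Let $Z$ be the set of all points $x\in\Omega\cap S$ that lie on a streamline of a good level and satisfy
\[
f(x)\neq0\qquad\text{and}\qquad\big(a^-(x)\ne a(x)\ \text{ or }\ a^+(x)\neq a(x)\big).
\]

\begin{lemma}\label{lem:chain}
If $|Z|=0$, then $\dive(\eta(a)u)=\eta'(a)f$ in $\Omega$ for every $\eta\in C^1(\R)$.
\end{lemma}

\begin{proof}
The set $Z$ is contained in a Borel null set, which is $m_h$-negligible for a.e.\ $h$. On a streamline of such a level, \eqref{eq:DA} gives $A(s-)=A(s+)=a(\gamma(s))$ for $|DA|$-a.e.\ $s\in\gamma^{-1}(\Omega)$. So $A$ has no jumps in $\gamma^{-1}(\Omega)$, and there $D(\eta(A))=\eta'(a\circ\gamma)\,DA$. Testing with $\phi\circ\gamma$, $\phi\in C^1_c(\Omega)$, we obtain
\[
-\int_\Sigma\eta(a)\,u\cdot\nabla\phi\,dm_h=\int_\Sigma\eta'(a)f\phi\,dm_h .
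\]
We sum over the streamlines and integrate in $h$. By Lemma \ref{lem:red}, the rest of the plane contributes to neither side.
\end{proof}

If $a$ is continuous, then $Z$ is empty. For functions of fractional Sobolev regularity, traces on streamlines need not agree with values at critical points, and a quantitative argument is required.

\section{Delays and Besov regularity}\label{sec:besov}

We keep the setting of Section \ref{sec:min}. We say that \emph{$f$ is small on small streamlines} if for every $c>0$ there is $\delta>0$ such that
\begin{equation}\label{eq:small}
|f(y)|\le c\qquad\text{for every }y\in\Omega\text{ with }\diam\Sigma_y<\delta .
\end{equation}

\begin{proposition}\label{prop:main}
Let $\alpha\in[0,1)$, $\beta\in(0,1)$, $p\in[1,\infty)$ and $u\in\CC^\alpha$. Suppose that
\begin{equation}\label{eq:besov}
\|w(\cdot+e)-w\|_{L^p(\Omega\cap(\Omega-e))}\le C|e|^\beta\qquad(e\in\R^2)
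\end{equation}
for $w=a$ and $w=f$, and that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\alpha+(2-\alpha)p\beta>1$;
\item $\alpha+2p\beta>1$, and $f$ is small on small streamlines.
\end{enumerate}
Then $|Z|=0$.
\end{proposition}

\begin{proof}
Replacing $(H,f)$ by $(-H,-f)$ exchanges $a^-$ and $a^+$. It therefore suffices to derive a contradiction from $|Z^-|>0$, where $Z^-:=\{x\in Z:a^-(x)\ne a(x)\}$.

For $\alpha=0$, case (b) is contained in case (a). In case (b) we may thus assume $\alpha>0$, so that $H\in C^1$ and $S$ is closed. We fix $q\in(0,1)$ and $\eps>0$ such that $q<p(\beta-\eps)$ and
\begin{equation}\label{eq:q}
\alpha+\frac q{1-q}>1\ \text{ in case (a)},\qquad \frac{\alpha+q}{1-q}>1\ \text{ in case (b)}.
\end{equation}
This is possible because the two inequalities are equivalent to $\alpha+(2-\alpha)q>1$ and $\alpha+2q>1$, respectively.

\medskip\noindent
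\textbf{Step 1: selection of uniform data.}
In case (b) we first choose a representative of $a$ off $S$. For $y\notin S$, the solution $\gamma_y$ of $\dot\gamma=u(\gamma)$, $\gamma(0)=y$, is locally unique and depends continuously on $y$, because it follows a $C^1$ level curve. We replace $a(y)$ by the Borel function $\limsup_{n\to\infty} n\int_0^{1/n}a(\gamma_y(s))\,ds$. The delay does not charge the open set $\gamma^{-1}(\R^2\setminus S)$, so $A$ is continuous there. Consequently $a=a^-=a^+$ at \emph{every} non-critical point of a good level. By the coarea formula, $a$ has been changed only on a null set.

Let $x\in Z^-$ and $h=H(x)$. We choose an integer $M\ge m_h(\R^2)$ and disjoint compact intervals $J_0,J_1$ with rational endpoints such that $a^-(x)$ is interior to $J_0$ and $a(x)\in J_1$. Then there is an open arc $I_x\subset\Sigma_x\cap\Omega$, traversed by the minimal solution just before it reaches $x$, on which $a^\pm\in J_0$. In case (b) we also choose:
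\begin{itemize}
\item a rational $c>0$ with $|f(x)|>2c$, and a rational $\delta>0$ as in \eqref{eq:small};
\item a compact segment $\Gamma_0$ with rational endpoints, along which the derivative of $H$ does not vanish, and which contains the initial point of $I_x$. To find it, we take a short segment across $I_x$ near a non-critical point and shorten $I_x$ accordingly;
\item an open disc $B\subset\Omega\setminus\Gamma_0$ with rational centre and radius, which contains $x$ and meets no component of $E_h$ of diameter at least $\delta$, except possibly $\Sigma_x$. There are only finitely many such components, since $\HH^1(E_h)<\infty$.
\end{itemize}
Finally, in both cases, we choose a rational $\delta_0\in(0,\diam I_x)$.

There are countably many possible choices. So there is a set $G\subset Z^-$ with $|G|>0$ whose points share the data $M,J_0,J_1,\delta_0$ and, in case (b), $c,\delta,\Gamma_0,B$. We do not need $G$ to be measurable. By \eqref{eq:disint},
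\begin{equation}\label{eq:levels}
|G'|\le M\,|H(G')|\qquad\text{for every }G'\subset G .
\end{equation}

Let $\Phi:\R\to[0,1]$ be Lipschitz, with $\Phi=0$ on $J_0$ and $\Phi=1$ on $J_1$. In case (a), we set $\Theta:=\Phi(a)$. In case (b), we set $\Theta:=\Phi(a)\Psi(f)$, where $\Psi:\R\to[0,1]$ is Lipschitz, vanishes on $[-c,c]$ and equals $1$ outside $(-2c,2c)$. Then $\Theta$ satisfies \eqref{eq:besov}, and for $x\in G$,
\begin{equation}\label{eq:Theta}
\Theta(x)=1,\qquad\Theta=0\quad\HH^1\text{-a.e.\ on }I_x .
\end{equation}
In case (b), $\Theta$ vanishes at every non-critical point of $I_x$, and the choice of $B$ gives
\begin{equation}\label{eq:after}
y\in B\setminus S,\quad H(y)=H(x),\quad\Theta(y)\ne0\qquad\Longrightarrow\qquad y\in\Sigma_x\setminus I_x .
\end{equation}

\medskip\noindent
\textbf{Step 2: rough squares.}
For a half-open dyadic square $Q$, let $Q^*$ be the closed concentric square of side $9\ell(Q)$. We only consider squares with $\ell(Q)\le1$ and $Q^*\subset\Omega$. We call $Q$
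\begin{align*}
&\text{\emph{rough} if}&&\int_{Q^*}|\Theta-\Theta_{Q^*}|\,dy>\ell(Q)^\eps|Q^*|,\\
&\text{\emph{saturated} if}&&|Q^*\cap\{\Theta=0\}|\le2\ell(Q)^\eps|Q^*| .
\end{align*}
By Jensen's inequality, a rough square of side $\ell$ satisfies
\[
\ell^{2+p\eps}\le C\ell^{-2}\int_{Q^*}\int_{Q^*}|\Theta(y)-\Theta(y')|^p\,dy\,dy' .
\]
The squares $Q^*$ of a given size have bounded overlap. So by \eqref{eq:besov} there are at most $C\ell^{p(\beta-\eps)-2}$ rough squares of side $\ell$. Since $q<p(\beta-\eps)$,
\begin{equation}\label{eq:W}
W:=\sum_{Q\text{ rough}}\ell(Q)^{-q}\,\one_Q\ \in L^1(\R^2).
\end{equation}
If $Q$ is not rough, the means of $\Theta$ over $Q$ and over its four children differ from $\Theta_{Q^*}$ by at most $C\ell(Q)^\eps$. If moreover $\Theta_Q\ge3/4$ and $\ell(Q)$ is small, then $\Theta_{Q^*}\ge1/2$, and $Q$ is saturated by Chebyshev's inequality.

\medskip\noindent
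\textbf{Step 3 (case (b) only): few arcs meet a fast saturated square.}
We call $Q$ \emph{fast} if $\sup_Q|u|>\Lambda\ell(Q)^\alpha$. We fix $\Lambda$ so large, in terms of the H\"older constant of $u$, that every fast square has a vector $v=v_Q$ with
\[
\Lambda\ell(Q)^\alpha<|v|\le\|u\|_\infty,\qquad|\nabla H-v|\le|v|/100\quad\text{on }Q^* .
\]
Let $X_\ell$ be the set of levels $H(x)$, $x\in G$, such that $I_x$ meets a fast saturated square $Q$ with side $\ell$ and $Q^*\subset B$. We claim that
\begin{equation}\label{eq:X}
|X_\ell|\le C\ell^\eps(1+|\log\ell|).
\end{equation}
It suffices to treat the squares with $|v_2|\ge|v_1|$; the others are handled by exchanging the coordinates.

Let $Q$ be such a square. By Fubini's theorem, there is a vertical segment $\Gamma_Q$ that passes through $Q$, joins the lower and upper sides of $Q^*$, and satisfies $\HH^1(\Gamma_Q\cap\{\Theta=0\})\le C\ell^{1+\eps}$. On $Q^*$ we have $|v_2|/2\le|\partial_2H|\le2|v_2|$. We denote by $\Gamma_Q(h)$ the point of $\Gamma_Q$ at level $h$, and by $F_Q$ the power of two in $(|v_2|\ell/2,|v_2|\ell]$. The Borel set
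\[
N_Q:=\{h\in H(\Gamma_Q):\ \Theta(\Gamma_Q(h))=0\}
\]
then satisfies $|N_Q|\le C\ell^\eps F_Q$.

Suppose that $I_x$ meets $Q$, and let $h=H(x)$. In $Q^*$ the level curves are graphs over the first coordinate with slope at most $2$. So $I_x\cap Q$ is joined to $\Gamma_Q$ by an arc of $E_h$ in $Q^*$ that ends at distance at least $2\ell$ from the endpoints of $\Gamma_Q$. This arc meets neither $S$ nor $\Gamma_0$, so it contains no endpoint of $I_x$. Therefore $\Gamma_Q(h)\in I_x$, and $H(\Gamma_Q)$ contains the dyadic interval of length $F_Q$ that contains $h$.

Now fix a dyadic interval $J$. Let $\mathcal Q$ be the finite family of the squares under consideration with $F_Q=|J|$ and $J\subset H(\Gamma_Q)$. For $Q\in\mathcal Q$, put
\[
A_Q:=\{H(x):\ x\in G,\ H(x)\in J,\ \Gamma_Q(H(x))\in I_x\}\ \subset\ N_Q .
\]
We show that
\begin{equation}\label{eq:order}
A_Q\subset N_{Q'}\quad\text{or}\quad A_{Q'}\subset N_Q\qquad\text{for all }Q,Q'\in\mathcal Q .
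\end{equation}
Otherwise there are $h\in A_Q\setminus N_{Q'}$ and $h'\in A_{Q'}\setminus N_Q$, with corresponding points $x,x'\in G$. We have $h\neq h'$, because $h\in N_Q$. By \eqref{eq:after},
\[
\Gamma_Q(h)\in I_x,\quad\Gamma_{Q'}(h)\in\Sigma_x\setminus I_x,\qquad
\Gamma_{Q'}(h')\in I_{x'},\quad\Gamma_Q(h')\in\Sigma_{x'}\setminus I_{x'} .
\]
Starting from $\Gamma_0$, the minimal solution on $\Sigma_x$ thus meets $\Gamma_Q$ before $\Gamma_{Q'}$, and the one on $\Sigma_{x'}$ meets them in the opposite order.

Consider the parts of $\Gamma_0,\Gamma_Q,\Gamma_{Q'}$ between the levels $h$ and $h'$. They are crosscuts of the annulus that $\Sigma_x$ and $\Sigma_{x'}$ bound on the sphere. They are pairwise disjoint. Indeed, $\Gamma_0$ does not meet $B$. If the two vertical crosscuts met, $H$ would be strictly monotone on their union and they would coincide, whereas $\Gamma_Q(h)\ne\Gamma_{Q'}(h)$. Both minimal solutions cross $\Gamma_0$ in the same direction, because the derivative of $H$ along $\Gamma_0$ has a sign. Cutting the annulus along $\Gamma_0$, we obtain a topological rectangle with two disjoint crosscuts whose endpoints are interlaced. This contradicts the Jordan curve theorem and proves \eqref{eq:order}.

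Let $\tilde A_Q$ be the intersection of $J$ with all the sets $N_{Q'}$, $Q'\in\mathcal Q$, that contain $A_Q$. It is a Borel set containing $A_Q$, and \eqref{eq:order} remains true for the sets $\tilde A_Q$. Let $X:=\bigcup_{Q\in\mathcal Q}\tilde A_Q$, and choose a Borel map $h\mapsto Q(h)$ on $X$ with $h\in\tilde A_{Q(h)}$. For all $h,h'\in X$ we have $h\in N_{Q(h')}$ or $h'\in N_{Q(h)}$. Fubini's theorem gives
\[
|X|^2\le2|X|\max_{Q\in\mathcal Q}|N_Q|,\qquad\text{hence}\qquad|X|\le C\ell^\eps|J| .
\]
We sum over the intervals $J$ of a given length that meet the range of $H$. We then sum over the possible lengths, which are powers of two between $\Lambda\ell^{1+\alpha}/4$ and $\|u\|_\infty\ell$. This proves \eqref{eq:X}.

By \eqref{eq:X}, there is $\ell_0>0$ with $M\sum_{\ell\le\ell_0}|X_\ell|<|G|$, the sum being over dyadic $\ell$. We remove from $G$ the points whose level lies in one of these sets $X_\ell$. By \eqref{eq:levels}, we still have $|G|>0$. From now on, in case (b),
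\begin{equation}\label{eq:nofast}
\text{no arc $I_x$, $x\in G$, meets a fast saturated $Q$ with $\ell(Q)\le\ell_0$ and $Q^*\subset B$.}
\end{equation}

\medskip\noindent
\textbf{Step 4: the flux through a small square.}
Let $Y$ be the set of $y\in\Omega$ such that $\Theta_Q\to\Theta(y)$ as the dyadic square $Q\ni y$ shrinks. Since $|\Omega\setminus Y|=0$, the coarea formula gives $\HH^1(E_h\cap\Omega\setminus Y)=0$ for a.e.\ $h$. By \eqref{eq:levels}, we may discard the exceptional levels from $G$.

We choose $x_0\in G\cap Y$ that is a Lebesgue point of $W$ and a density point of a measurable hull of $G$. Let $Q_0$ be the dyadic square of side $r$ that contains $x_0$, and let $G_0$ be the part of $G$ in the concentric square of side $r/2$. There is $c_0>0$ such that, for all small $r$,
\begin{equation}\label{eq:Q0}
\Theta_{Q_0}\ge\frac78,\qquad|G_0|\ge\frac{r^2}8,\qquad\sum_{Q\subset Q_0\text{ rough}}\ell(Q)^{2-q}\le\int_{Q_0}W\,dy\le c_0r^2 .
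\end{equation}
In what follows, $r$ is small and constants do not depend on $r$. In particular, $Q_0^*$ lies in $\Omega$, and in case (b) it lies in $B$ and $r\le\ell_0$. By the last inequality in \eqref{eq:Q0}, $Q_0$ is not rough.

Let $\mathcal M$ be the family of maximal rough dyadic subsquares of $Q_0$. If a dyadic square $Q\subset Q_0$ is contained in no member of $\mathcal M$, then Step 2 and a telescoping sum give $\Theta_Q\ge7/8-Cr^\eps\ge3/4$. This has two consequences. The parent of every member of $\mathcal M$ is saturated, and $\mathcal M$ covers $Y\cap Q_0\cap\{\Theta=0\}$. By \eqref{eq:Theta}, $\mathcal M$ covers $\HH^1$-almost all of $I_x\cap Q_0$ for every $x\in G$.

Define $\ell_*$ by $\ell_*^{1-q}=8c_0r$. By \eqref{eq:Q0},
\[
\sum_{Q\in\mathcal M,\ \ell(Q)>\ell_*}\ell(Q)\le\ell_*^{q-1}c_0r^2=\frac r8 .
\]
Let $\mathcal M_0$ consist of the members of $\mathcal M$ with $\ell(Q)\le\ell_*$ that meet some arc $I_x$, $x\in G_0$, and let $O$ be their union. For $x\in G_0$, the arc $I_x$ leaves $Q_0$, since $\diam I_x>\delta_0$. So the projection of $I_x\cap Q_0$ on one of the axes has length at least $r/4$. The squares of $\mathcal M$ with side larger than $\ell_*$ account for at most $r/8$ of it. Hence $\HH^1(E_h\cap O)\ge r/8$ for all $h\in H(G_0)$. The coarea formula, \eqref{eq:levels} and \eqref{eq:Q0} yield
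\begin{equation}\label{eq:lower}
\int_O|u|\,dy\ \ge\ \frac r8\,|H(G_0)|\ \ge\ \frac{r^3}{64M}.
\end{equation}

In case (a), $|u|\le Cr^\alpha$ on $Q_0$, because $x_0\in S$. By \eqref{eq:Q0},
\[
\int_O|u|\,dy\le Cr^\alpha\sum_{Q\in\mathcal M_0}\ell(Q)^2\le Cr^{2+\alpha}\ell_*^{\,q}\le Cr^{2+\alpha+\frac q{1-q}} .
\]
In case (b), the parent of any $Q\in\mathcal M_0$ is saturated and meets an arc $I_x$. By \eqref{eq:nofast} it is not fast, so $|u|\le C\ell(Q)^\alpha$ on $Q$. Therefore
\[
\int_O|u|\,dy\le C\sum_{Q\in\mathcal M_0}\ell(Q)^{2+\alpha}\le Cr^2\ell_*^{\,\alpha+q}\le Cr^{2+\frac{\alpha+q}{1-q}} .
\]
In both cases the exponent exceeds $3$ by \eqref{eq:q}. This contradicts \eqref{eq:lower} as $r\downarrow0$.
\end{proof}

\section{Energy conservation and vanishing diffusivity}\label{sec:energy}

In this section, $\alpha\in[0,1)$, $\beta\in(0,1)$, $p\in[1,\infty)$, and $u\in\CC^\alpha(\T^2;\R^2)$ is autonomous and divergence-free.

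\subsection{The transport equation}

\begin{theorem}\label{thm:rigid}
Let $\theta$ be a solution of \eqref{eq:T} with $\int_0^T[\theta(t)]_{\beta,p}\,dt<\infty$. Suppose that one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\alpha+(2-\alpha)p\beta>1$;
\item $\alpha+2p\beta>1$, $\theta$ is admissible and $\theta_0$ is continuous.
\end{enumerate}
Then $\theta$ is renormalized, and $\|\theta(t)\|_{L^2}=\|\theta_0\|_{L^2}$ for every $t\in[0,T]$. In case (a), it is the only solution with datum $\theta_0$ and this regularity.
\end{theorem}

\begin{proof}
We average in time, which preserves the equation because $u$ is autonomous. For $\tau\in(0,T/2)$ and $\rho\in C_c^\infty((0,\tau))$, let
\[
\theta^\rho(t):=\int\rho(s)\,\theta(t+s)\,ds,\qquad t\in[0,T-\tau].
\]
This function is smooth in $t$ with values in $L^\infty$, and for every $t$,
\[
\dive(\theta^\rho(t)u)=\theta^{\rho'}(t)=-\partial_t\theta^\rho(t),\qquad[\theta^\rho(t)]_{\beta,p}+[\theta^{\rho'}(t)]_{\beta,p}<\infty .
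\]

We fix $t$ and lift all functions to $\R^2$. Let $\Omega$ be an open disc containing $[0,1]^2$, and let $\chi\in C_c^\infty(\R^2)$ equal $1$ on the $1$-neighbourhood of $\Omega$. Cutting off a stream function of $u$, we find a compactly supported $H$ with $\nabla^\perp H\in\CC^\alpha$ and $\nabla^\perp H=u$ near the support of $\chi$. The functions
\[
a:=\chi\,\theta^\rho(t),\qquad f:=\chi\,\theta^{\rho'}(t)+\theta^\rho(t)\,u\cdot\nabla\chi
\]
satisfy \eqref{eq:stat} and \eqref{eq:besov}. We take the representative of $f$ given by the upper limit of its means over shrinking discs.

We check that in case (b), $f$ is small on small streamlines. Let $\omega$ be a modulus of continuity of $\theta_0$, let $\delta<1/4$, and let $y\in\Omega$ satisfy $\diam\Sigma_y<\delta$. Let $U_k$ be the component of $\{|H-H(y)|<1/k\}$ that contains $y$. For some $k$, $U_k$ is contained in the disc $B_\delta(y)$. Otherwise, a Hausdorff limit of paths in $U_k$ from $y$ to $\partial B_\delta(y)$ would be a connected subset of $\Sigma_y$ of diameter at least $\delta$.

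For this $k$, the function $\varphi:=(1/k-|H-H(y)|)\one_{U_k}$ is Lipschitz, is positive on $U_k$, and satisfies $u\cdot\nabla\varphi=0$ a.e. By approximation, we may use products of $\varphi$ with functions of time in \eqref{eq:adm}. This gives
\[
\int\eta(\theta(s))\,\varphi\,dx\le\int\eta(\theta_0)\,\varphi\,dx\qquad\text{for a.e.\ }s .
\]
With $\eta(r):=(|r-\theta_0(y)|-\omega(\delta))_+^2$, the right-hand side vanishes. So $|\theta-\theta_0(y)|\le\omega(\delta)$ a.e.\ in $(0,T)\times U_k$. Since $\int\rho'=0$, we obtain $|f(y)|\le\|\rho'\|_{L^1}\,\omega(\delta)$, which proves \eqref{eq:small}.

Proposition \ref{prop:main} and Lemma \ref{lem:chain} now apply for every $t$ and give
\begin{equation}\label{eq:renrho}
\partial_t\eta(\theta^\rho)+\dive(\eta(\theta^\rho)u)=0\qquad\text{for every }\eta\in C^1(\R).
\end{equation}
In particular, $\|\theta^\rho(t)\|_{L^2}$ is constant. As $\theta^\rho$ is linear in $\rho$, polarization shows that $\langle\theta^\rho(t),\theta^{\tilde\rho}(t)\rangle_{L^2}$ is constant in $t$ for all $\rho,\tilde\rho\in C_c^\infty((0,\tau))$.

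Let first $\tilde\rho$ and then $\rho$ run through probability densities concentrating at $0$. By weak continuity, $\|\theta(t)\|_{L^2}$ is constant on $[0,T-\tau]$. Concentrating at $\tau$ instead, we find that it is constant on $[\tau,T]$. It is therefore constant on $[0,T]$, and $\theta$ is strongly continuous in $L^2$. We may now pass to the limit in \eqref{eq:renrho}, including the initial value. So $\theta$ is renormalized.

In case (a), uniqueness follows by applying energy conservation to the difference of two solutions.
\end{proof}

\subsection{Absence of anomalous dissipation}

We allow the velocity and the datum to depend on the diffusivity. Let $\kappa_j\downarrow0$, and let $u_j\in L^\infty((0,T)\times\T^2)$ be divergence-free with $u_j\to u$ in $L^1$. Let $\theta_j\in C([0,T];L^2)\cap L^2(0,T;H^1)$ solve
\[
\partial_t\theta_j+u_j\cdot\nabla\theta_j=\kappa_j\Delta\theta_j ,
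\]
with uniformly bounded data $\theta_j(0)$ that converge to $\theta_0$ in $L^2$. The case of \eqref{eq:AD} is $u_j=u$ and $\theta_j(0)=\theta_0$.

\begin{theorem}\label{thm:visc}
Suppose that $\sup_j\int_0^T[\theta_j(t)]_{\beta,p}\,dt<\infty$. Suppose also that $\alpha+(2-\alpha)p\beta>1$, or that $\alpha+2p\beta>1$ and $\theta_0$ is continuous. Then
\[
\lim_{j\to\infty}\kappa_j\int_0^T\!\!\int_{\T^2}|\nabla\theta_j|^2\,dx\,dt=0 .
\]
\end{theorem}

\begin{proof}
It suffices to find, in any subsequence, a further subsequence with this property. By the maximum principle, the $\theta_j$ are uniformly bounded. By the equation, they are equicontinuous in time for the weak topology of $L^2$. Along a subsequence, $\theta_j(t)\rightharpoonup\theta(t)$ for every $t\in[0,T]$, with $\theta$ weakly continuous. Fatou's lemma gives $\int_0^T[\theta(t)]_{\beta,p}\,dt<\infty$.

Mollification in space at scale $\ell$ changes $\theta_j$ and $\theta$ by at most $C\ell^\beta$ in $L^1((0,T)\times\T^2)$, and the mollified functions converge pointwise. Hence $\theta_j\to\theta$ in $L^1$. For smooth convex $\eta$ we have
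\[
\partial_t\eta(\theta_j)+\dive(\eta(\theta_j)u_j)\le\kappa_j\Delta\eta(\theta_j).
\]
Passing to the limit and approximating $\eta$, we see that $\theta$ is an admissible solution of \eqref{eq:T}. By the energy identity, weak lower semicontinuity and Theorem \ref{thm:rigid},
\begin{align*}
\limsup_j\,2\kappa_j\int_0^T\!\!\int|\nabla\theta_j|^2\,dx\,dt&=\limsup_j\big(\|\theta_j(0)\|_{L^2}^2-\|\theta_j(T)\|_{L^2}^2\big)\\
&\le\|\theta_0\|_{L^2}^2-\|\theta(T)\|_{L^2}^2=0 .\qedhere
\end{align*}
\end{proof}

The following corollary answers the problem left open in \cite{JS}.

\begin{corollary}\label{cor:holder}
Let $u\in L^\infty(\T^2;\R^2)$ be autonomous and divergence-free, and let $\theta_0\in L^\infty(\T^2)$. If the solutions of \eqref{eq:AD} are bounded in $L^1(0,T;C^\beta(\T^2))$ along a sequence $\kappa_j\downarrow0$, for some $\beta\in(0,1)$, then the dissipation tends to zero along this sequence.
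\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:visc} with $\alpha=0$ and any $p\geq1$ such that $2p\beta>1$.
\end{proof}

\begin{remark}
Theorem \ref{thm:visc} also applies to the unforced third component of a $2\frac12$-dimensional Navier--Stokes flow whose horizontal part converges in $L^1$ to a bounded steady field. This component cannot dissipate anomalously while staying bounded in $L^\infty\cap L^1_tB^\beta_{3,\infty}$ with $\beta>1/6$, provided its data converge in $L^2$. The exponent is half of Onsager's.
\end{remark}

\section{A dissipative solution on the threshold}\label{sec:example}

We show that the inequality in case (b) of Theorem \ref{thm:rigid} cannot be relaxed, even to an equality.

\begin{theorem}\label{thm:example}
For every $\alpha\in[0,1)$ there are an autonomous divergence-free field $u\in\CC^\alpha(\T^2;\R^2)$, a time $T>0$, a datum $\theta_0\in C^\infty(\T^2)$ and an admissible solution $\theta$ of \eqref{eq:T} such that $\|\theta(T)\|_{L^2}<\|\theta_0\|_{L^2}$ and
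\[
\sup_{t\in[0,T]}[\theta(t)]_{\beta,p}<\infty\qquad\text{whenever }p\ge1+\alpha\text{ and }\alpha+2p\beta=1 .
\]
\end{theorem}

The stream function is a sum of two functions of one variable whose critical values add up to an interval. This device comes from Grinberg's counterexample to Sard's theorem \cite{Gr}; we arrange that the critical set has positive area. On each relevant streamline the delay is a single atom, which we let act as a well-stirred tank. We work in $\R^2$ and pass to the torus at the end.

\subsection{The velocity field}

Set
\[
b:=\frac\alpha{1+\alpha},\qquad\lambda:=\frac12-b=\frac{1-\alpha}{2(1+\alpha)}>0 .
\]
Let $\mathcal C_1:=\{\sum_{j\ge1}c_j4^{-j}:c_j\in\{0,1\}\}$ and $\mathcal C_2:=2\,\mathcal C_1$. Let $\nu_1,\nu_2$ be the probability measures on these sets for which the digits are independent and uniform, and let $d_i:=\dist(\cdot,\mathcal C_i)$. We will use the standard bounds
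\begin{equation}\label{eq:ahlfors}
\nu_i(I)\le C|I|^{1/2},\qquad\nu_i([\xi-\delta,\xi+\delta])\ge C^{-1}\delta^{1/2},\qquad|\{d_i\le\delta\}|\le C\delta^{1/2},
\end{equation}
valid for intervals $I$, for $\xi\in\mathcal C_i$ and for $\delta\in(0,1]$.

Splitting the digits of $h\in(0,1)$ in base $4$ gives $h=\xi_1^*(h)+\xi_2^*(h)$ with $\xi_i^*(h)\in\mathcal C_i$. This decomposition is unique unless $h$ is a $4$-adic rational, in which case we use the terminating expansion. Moreover,
\begin{equation}\label{eq:conv}
\nu_1\otimes\nu_2=\int_0^1\delta_{(\xi_1^*(h),\xi_2^*(h))}\,dh,\qquad\nu_1*\nu_2=\LL^1\llcorner[0,1].
\end{equation}

Let $w_i:=d_i^{-b}$ off $\mathcal C_i$ and $w_i:=0$ on $\mathcal C_i$. By \eqref{eq:ahlfors},
\begin{equation}\label{eq:gaps}
\int_{\{d_i\le\delta\}}w_i\,d\xi\le C\delta^\lambda\qquad(0<\delta\le1).
\end{equation}
So $\mu_i:=\nu_i+w_i\LL^1$ is locally finite. Its primitive $G_i$, with $G_i(0)=0$, is an increasing homeomorphism of $\R$. The inverse $F_i:=G_i^{-1}$ is locally Lipschitz and pushes $\LL^1$ forward to $\mu_i$. The set $K_i:=G_i(\mathcal C_i)$ has measure $1$, and $F_i'=0$ a.e.\ on $K_i$. Integrating $w_i$ over the gaps of $\mathcal C_i$, we find
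\[
F_i'=\big((1-b)\dist(\cdot,K_i)\big)^\alpha\quad\text{off }K_i .
\]
We define
\[
H(x):=F_1(x_1)+F_2(x_2),\qquad u(x):=\big(F_2'(x_2),-F_1'(x_1)\big),\qquad K:=K_1\times K_2 .
\]
The field $u$ is divergence-free and locally of class $\CC^\alpha$. Up to a null set, its zero set is $K$.

In the coordinates $\xi_i=F_i(x_i)$, the level sets of $H$ are the lines $\xi_1+\xi_2=h$, and $u$ points in the direction of increasing $\xi_1$. The Lebesgue measure becomes
\[
\mu_1\otimes\mu_2=\mu_1\otimes(w_2\LL^1)+(w_1\LL^1)\otimes\nu_2+\nu_1\otimes\nu_2 .
\]
The last term corresponds to $K$, and the first two to its complement. We disintegrate the first two terms along the lines by Fubini's theorem and compare with the coarea formula. For a.e.\ $h$, the minimal time $\int|u|^{-1}d\HH^1$ from $\{\xi_1=-1\}$ to a point $x$ of $E_h$ is then
\begin{equation}\label{eq:time}
\sft(x):=\int_{-1}^{\xi_1}w_2(h-\xi)\,\mu_1(d\xi)+\int_{\xi_2}^{h+1}w_1(h-\xi)\,\nu_2(d\xi),\qquad h=\xi_1+\xi_2,
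\end{equation}
with oriented integrals. We use \eqref{eq:time} as the definition of $\sft$ on all of $\R^2$. Since $2b<1$, we have $|\sft|\to\infty$ as $|x|\to\infty$ in $\{0\le H\le1\}$.

For a.e.\ $h\in(0,1)$, let $\gamma_h:\R\to E_h$ be the minimal solution, normalized by $\sft(\gamma_h(s))=s$. It meets $K$ at exactly one time $s_h$. By \eqref{eq:conv}, the delay is $\delta_{s_h}$, that is,
\begin{equation}\label{eq:exdis}
\int_{\{0<H<1\}}\psi\,dx=\int_0^1\Big(\int_\R\psi(\gamma_h(s))\,ds+\psi(\gamma_h(s_h))\Big)\,dh ,
\end{equation}
where the last term gives the integral over $K$.

\subsection{Regularity of the minimal time and of the upstream region}

\begin{lemma}\label{lem:time}
The functions $G_i$ are locally $\frac12$-H\"older, and $\sft$ is locally $\lambda$-H\"older.
\end{lemma}

\begin{proof}
Let $\{i,k\}=\{1,2\}$, $\delta\in(0,1]$ and $R\ge2$. By \eqref{eq:ahlfors},
\begin{equation}\label{eq:dom}
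\one_{\{d_k\le\delta\}}\le C\delta^{-1/2}\,\nu_k*\one_{[-2\delta,2\delta]} .
\end{equation}
We evaluate this at $h-\xi$ and integrate against $\nu_i(d\xi)$. By \eqref{eq:conv}, the measure $m=\nu_i$ satisfies
\begin{equation}\label{eq:transv}
m(\{\xi:d_k(h-\xi)\le\delta\})\le C\delta^{1/2}\quad\text{for all }h\in\R,\qquad m(I)\le C|I|^{1/2}\quad\text{for all intervals }I .
\end{equation}
Next, $w_i\le C+C\sum_{n\ge0}2^{nb}\one_{\{d_i\le2^{-n}\}}$ and $\sum_n2^{n(b-1/2)}<\infty$. So \eqref{eq:dom}, with $i$ in place of $k$, gives $\mu_i\llcorner[-R,R]\le\nu_i*\pi$ for some finite measure $\pi$. The bounds \eqref{eq:transv} are invariant under translation of $m$, so they also hold for $m=\mu_i\llcorner[-R,R]$. In particular, $G_i$ is locally $\frac12$-H\"older.

Let $m$ be either of these measures and let $w^\delta:=\max\{d_k,\delta\}^{-b}$. Decomposing dyadically according to the size of $d_k(h-\xi)$ and using \eqref{eq:transv}, we obtain
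\[
\int|w_k-w^\delta|(h-\xi)\,m(d\xi)\le C\delta^\lambda .
\]
For $|h-h'|\le\delta/2$, we obtain in the same way
\[
\int|w^\delta(h-\xi)-w^\delta(h'-\xi)|\,m(d\xi)\le C\delta\int\max\{d_k(h-\xi),\delta\}^{-b-1}\,m(d\xi)\le C\delta^\lambda .
\]
Finally, the integral of $w^\delta(h-\cdot)$ against $m$ over an interval of length $\delta$ is at most $C\delta^{-b}\delta^{1/2}=C\delta^\lambda$. These three estimates show that both integrals in \eqref{eq:time} are locally $\lambda$-H\"older in $(\xi_1,\xi_2)$. The $F_i$ are locally Lipschitz, so the claim follows.
\end{proof}

The region upstream of $K$ is
\[
U:=\{x:\ 0<H(x)<1,\ \xi_1<\xi_1^*(H(x))\}.
\]

\begin{lemma}\label{lem:U}
For every $R>0$ there is $C$ such that $\|\one_U(\cdot+e)-\one_U\|_{L^1(B_R)}\le C|e|^{(1-\alpha)/2}$ for $|e|\le1$.
\end{lemma}

\begin{proof}
For $j\ge0$, define $U_j$ like $U$, with $\xi_1^*$ truncated after $j$ digits. The sets $U_j$ increase and are contained in $U$. Almost every point of $U\setminus U_j$ lies outside $K$ and satisfies $d_i(\xi_i)\le4^{-j}$ for $i=1,2$. By \eqref{eq:gaps},
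\[
|U\setminus U_j|\le C4^{-j\lambda}.
\]
In the coordinates $(\xi_1,\xi_2)$, the set $U_j\setminus U_{j-1}$ is a union of at most $4^j$ parallelograms of diameter at most $C4^{-j}$, one for each $4^j$-th part of the interval of levels $(0,1)$. In the coordinates $x$, each of them has diameter at most $C2^{-j}$, by Lemma \ref{lem:time}. It is bounded by four monotone arcs, so its perimeter is at most $C2^{-j}$. The set $U_0$ has locally finite perimeter for the same reason. Hence $U_j$ has perimeter at most $C2^j$ in $B_{R+1}$, and
\[
\|\one_U(\cdot+e)-\one_U\|_{L^1(B_R)}\le C\big(4^{-j\lambda}+2^j|e|\big).
\]
We choose $j$ with $2^{j(1+2\lambda)}$ comparable to $1/|e|$ and note that $2\lambda/(1+2\lambda)=(1-\alpha)/2$.
\end{proof}

\subsection{The solution}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Fix nonzero functions $\zeta,g\in C_c^\infty((0,1))$, extended by zero, and let
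\[
V(s):=\int_{-\infty}^se^{s'-s}g(s')\,ds',\qquad\text{so that}\qquad V'=g-V .
\]
Fix $T>1+\max_K\sft$ and define
\[
\theta(t,x):=\begin{cases}\zeta(H(x))\,g(t-\sft(x))&\text{if }x\in U,\\[2pt] \zeta(H(x))\,V(t-\sft(x))&\text{if }x\notin U.\end{cases}
\]
For $t\in[0,T]$, this function is supported in the compact set $\{0\le H\le1,\ -1\le\sft\le T\}$, and it is Lipschitz in $t$. On $\{0<H<1\}\setminus U$ we have $\xi_1\ge0$, hence $\sft>0$. Therefore $\theta_0=\zeta(H)g(-\sft)$. This datum is supported in $\{\xi_1<-1,\ \xi_2>1\}$, where $H$ and $\sft$ are smooth, so $\theta_0\in C_c^\infty(\R^2)$.

Let $\eta\in C^1(\R)$, without loss of generality with $\eta(0)=0$, and let $\phi\in C_c^\infty([0,T)\times\R^2)$. We compute the left-hand side of \eqref{eq:adm} by \eqref{eq:exdis}. Along $\gamma_h$, the operator $\partial_t+u\cdot\nabla$ becomes $\partial_t+\partial_s$, and $\theta$ is a function of $t-s$ on each side of $s_h$. Integrating by parts, we find that the integral in $s$ contributes
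\[
\int_0^T\big(\eta(\zeta g)-\eta(\zeta V)\big)\,\phi(t,\gamma_h(s_h))\,dt ,
\]
where $\zeta=\zeta(h)$ and $g,V$ are evaluated at $t-s_h$. On $K$ we have $u=0$ a.e., so the delay contributes
\[
-\int_0^T\eta'(\zeta V)\,\zeta\,(g-V)\,\phi(t,\gamma_h(s_h))\,dt .
\]
The left-hand side of \eqref{eq:adm} therefore equals
\[
\int_0^T\!\!\int_K\Big(\eta(\zeta g)-\eta(\zeta V)-\eta'(\zeta V)(\zeta g-\zeta V)\Big)\,\phi\,dx\,dt ,
\]
where now $\zeta=\zeta(H)$ and $g,V$ are evaluated at $t-\sft$. The bracket vanishes for linear $\eta$, so $\theta$ is a solution. It is nonnegative for convex $\eta$, so $\theta$ is admissible. For $\eta(r)=r^2$ we obtain
\[
\|\theta_0\|_{L^2}^2-\|\theta(T)\|_{L^2}^2=\int_0^T\!\!\int_K\zeta(H)^2\,V'(t-\sft)^2\,dx\,dt>0 ,
\]
by the choice of $T$ and \eqref{eq:conv}.

We write $\theta=\zeta(H)V(t-\sft)+\one_U\,\zeta(H)V'(t-\sft)$. Lemmas \ref{lem:time} and \ref{lem:U} give
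\[
\|\theta(t,\cdot+e)-\theta(t)\|_{L^p(\R^2)}\le C|e|^\lambda+C|e|^{\frac{1-\alpha}{2p}}\qquad(|e|\le1,\ t\in[0,T]).
\]
For $p\ge1+\alpha$ we have $\lambda\ge(1-\alpha)/(2p)=\beta$, which is the claimed bound.

Finally, choose $R$ such that $\theta(t)$ is supported in $(-R,R)^2$ for all $t\in[0,T]$. We multiply $F_1$ and $F_2$ by a smooth cutoff that equals $1$ on $[-R,R]$. This does not change $u$ on the support of $\theta$. We then extend $F_1$, $F_2$ and $\theta$ periodically with a large period and rescale to the unit torus.
\end{proof}

\begin{remark}\label{rem:open}
For $p\ge1+\alpha$, and in particular for all $p\ge2$, Theorems \ref{thm:rigid} and \ref{thm:example} give a complete answer for admissible solutions with continuous data. Energy conservation in $L^1_tB^\beta_{p,\infty}$ holds for all autonomous divergence-free $u\in\CC^\alpha$ if and only if $\alpha+2p\beta>1$. For $\alpha=0$, the example also shows that the condition in case (a) is optimal for energy conservation.

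We do not know whether that condition is optimal for $\alpha>0$, or whether the line $\alpha+2p\beta=1$ is attained for $1\le p<1+\alpha$. We also do not know whether anomalous dissipation in \eqref{eq:AD} can coexist with uniform Besov bounds up to this line. Theorem \ref{thm:visc} only shows that it cannot beyond it.
\end{remark}

\end{document}
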